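\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A continuum of extended states and a metal-insulator transition in a Koch fractal with hierarchical interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electron states and two-terminal transport on a Koch fractal with long range hopping $T(n)$ at the $n$-th level of hierarchy are analyzed exactly in the tight binding model. Extended states were earlier constructed on this lattice at isolated energies, by correlating the parameters of the Hamiltonian. We prove that, with this correlation, the infinite lattice conducts over a set of energies of positive measure if and only if $\sum_n|T(n)|$ is finite. For $T(n)=R^nt$ we settle the problem for arbitrary level dependent on-site energies: the lattice is a metal if and only if $|R|<1$ and these energies have bounded variation along the hierarchy. No magnetic flux or fine tuning is required. The limit of the energy integrated transmission is obtained in closed form.
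\end{abstract}

\maketitle

\section{Introduction}

Since the work of Anderson~\cite{anderson}, low dimensional systems without translational order have been expected to be insulators. The known exceptions rest on some special structure. In the random dimer model~\cite{dunlap}, a short range correlation lets electrons of particular energies pass unscattered. Deterministic fractals typically have very fragmented spectra~\cite{domany}, but they can carry infinitely many extended states~\cite{wang}, and numerical work has suggested that some carry a continuum~\cite{schwalm}. The distinction matters, because a set of energies of zero measure contributes nothing to the current at finite bias.

The Koch curve with hierarchical long range bonds was introduced by Maritan and Stella~\cite{maritan}. Maci\'a~\cite{macia} found extended states at particular energies on a Koch lattice. Chakrabarti~\cite{chak} showed that a correlation between the on-site energies and the long range bonds produces an eigenstate of equal amplitude on all sites. For bonds $T(n)=R^nt$ he found numerically that this state is transmitted for a fractal looking set of values of $R$ and reflected for others. The same effect occurs on other hierarchical lattices~\cite{pal}. Biswas and Chakrabarti~\cite{biswas} later obtained an absolutely continuous band on a Koch fractal, using specially related hopping integrals and a special magnetic flux in every loop. The lattice with equal bonds has recently been studied in Ref.~\cite{lage}.

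A related question arises for a chain in a hierarchical potential. Kunz, Livi and S\"ut\H{o}~\cite{kls} proved that its spectrum is singular continuous when the hierarchy parameter is at least one, but did not determine the spectral type below that value. The standard criteria for absolute continuity of limit-periodic operators require periodic approximants whose error is exponentially small in the period~\cite{df,solis}. In these hierarchical models the error is only a power of the period, and the exponent can be arbitrarily small.

In this paper we give necessary and sufficient conditions for the flux free Koch fractal to have a continuum of extended states. For the model of Ref.~\cite{chak} the condition is the summability of the long range bonds, so that a metal-insulator transition occurs exactly at $|R|=1$. The correlation among the parameters turns out to be unnecessary. The hierarchical chain is covered as a special case.

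Section II sets up the model and the decimation scheme. Section III states and proves the results, and Section IV summarizes them.

\section{The model and the method}

The $N$-th generation Koch curve $K_N$ has sites $0,1,\dots,4^N$ and the Hamiltonian
\begin{equation}
H=\sum_i\epsilon_i|i\rangle\langle i|+\sum_{\langle ij\rangle}t_{ij}\bigl(|i\rangle\langle j|+|j\rangle\langle i|\bigr).
\end{equation}
Consecutive sites are joined by the hopping $t$, which we take as the unit of energy. For $n\ge1$ and $l\geq0$, the sites $4^{n-1}(4l+1)$ and $4^{n-1}(4l+3)$ have energy $\epsilon_B(n)$ and are joined by a bond $T(n)$. The site $4^{n-1}(4l+2)$ has energy $\epsilon_C(n)$, and the two end sites have energy $\epsilon_A$. All parameters are real. Thus $K_{n+1}$ consists of four copies of $K_n$ in series, with the middle two bridged by $T(n+1)$. The correlation imposed in Ref.~\cite{chak} is
\begin{equation}
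\epsilon_C(n)=\epsilon_B(n)+T(n)=\epsilon_A-1\qquad(n\ge1).
\label{corr}
\end{equation}

Let $z=E+i\eta$ with $\eta>0$. To make the blocks easy to join, we give each end of $K_n$ half a site, by replacing the diagonal entry of $z-H$ there with $(z-e_n)/2$. The junction energies $e_n$ are at our disposal, and will always converge to a real limit $e$. Decimating the interior sites leaves the matrix
\begin{equation}
\mathsf Y_n=\begin{pmatrix}\alpha_n&-\beta_n\\-\beta_n&\alpha_n\end{pmatrix},
\qquad p_n=\alpha_n-\beta_n,\qquad q_n=\alpha_n+\beta_n ,
\end{equation}
where $\beta_n$ is the renormalized end-to-end hopping. Initially $\alpha_0=(z-e_0)/2$ and $\beta_0=1$. We drop the index $n$ when no confusion is possible. Decimating the even and the odd states of $K_{n+1}$ separately gives
\begin{equation}
p_{n+1}=\alpha+c_2-\frac{\beta^2}{2(\alpha+b)-\beta^2/(\alpha+c_1)},\qquad
q_{n+1}=\alpha+c_2-\frac{\beta^2}{2(\alpha+b+T)},
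\label{rg}
\end{equation}
with $T=T(n+1)$ and
\[
2b=e_n-\epsilon_B(n+1)-T,\qquad 2c_1=e_n-\epsilon_C(n+1),\qquad 2c_2=e_n-e_{n+1}.
\]

By the {\it admittance} $Y(z)$ of a network we mean the entry left at site $0$ when all other sites are decimated. Let $\psi$ be the square summable solution of the Schr\"odinger equation at those other sites, with $\psi_0=1$. Then
\begin{equation}
\im Y=\eta\,\|\psi\|^2 ,
\label{norm}
\end{equation}
where half sites count with weight $1/2$. Hence $Y$ is a Herglotz function, that is, an analytic map of the upper half plane into itself. The functions $p_n$ and $q_n$ are admittances of $K_n$ folded about its midpoint, and $\alpha_n$ is the admittance of $K_n$ with $\psi=0$ at the far end. Two copies of $K_n$ in series with $\psi=0$ at the far end, and a semi-infinite row of copies, have the respective admittances
\begin{equation}
\tilde\alpha_n=\alpha-\frac{\beta^2}{2\alpha}=\frac{\alpha^2+pq}{2\alpha},\qquad y_n=\sqrt{p_nq_n}.
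\label{tilde}
\end{equation}
The last formula is the solution of $Y=\alpha-\beta^2/(\alpha+Y)$ in the upper half plane.

Let $y(z)$ be the admittance of the semi-infinite Koch lattice, with a half site of energy $e$ at the origin. Cutting the unit bonds $(4^n-1,4^n)$ splits this lattice into finite pieces. Its Hamiltonian is therefore essentially self-adjoint on finitely supported states, even for unbounded parameters. Each of the five networks above agrees with it on the first $4^{n-1}$ sites, up to the vanishing shift $e_n-e$. The resolvents therefore converge strongly, and
\begin{equation}
p_n(z),\ q_n(z),\ \alpha_n(z),\ \tilde\alpha_n(z),\ y_n(z)\ \longrightarrow\ y(z)\qquad(\eta>0).
\label{weyl}
\end{equation}
The boundary value $y(E)=y(E+i0)$ is finite and nonzero for almost every $E$. The set
\begin{equation}
\Sigma=\{E:\im y(E)>0\}
\end{equation}
is the essential support of the absolutely continuous part of the local density of states at the end site. It does not depend on $e$ or $\epsilon_A$. We call the lattice {\it metallic} if the Lebesgue measure $|\Sigma|$ is positive, and {\it insulating} otherwise. Section III\,D shows that these names describe the transport correctly.

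We shall average over real energies with the Lorentzian weight
\[
\omega_z(dE')=\frac{\eta\,dE'}{\pi|E'-z|^2},
\]
and write $\langle f\rangle_z$ for the average of $f$. For real $w$, $\omega_w$ is the point mass at $w$. We use the following standard facts~\cite{garnett}. A bounded harmonic function is the average of its boundary values, and a positive harmonic function is at least that average. For bounded $f$, one has $\langle f\rangle_{E+i\eta}\to f(E)$ for almost every $E$ as $\eta\to0$ (Fatou's theorem). If uniformly bounded harmonic functions converge pointwise, their boundary values converge weakly.

Applying the first fact to $\omega_{F(z)}(J)$, for a Herglotz function $F$ and an interval $J$, gives
\begin{equation}
\bigl\langle\omega_{F}(J)\bigr\rangle_z=\omega_{F(z)}(J)\le\frac{|J|}{\pi\im F(z)} .
\label{boole}
\end{equation}
If $F$ is real on the real axis, the left side is the weight of the energies at which $F\in J$. If also $F\sim z/2$ at infinity, letting $z\to i\infty$ shows that these energies have Lebesgue measure $2|J|$. This is Boole's identity~\cite{boole}.

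\section{Results and discussion}

The variation of the on-site energies along the hierarchy is
\begin{equation}
V=\sum_{n\ge1}\bigl(|\epsilon_B(n)-\epsilon_C(n)|+|\epsilon_C(n)-\epsilon_B(n+1)|\bigr).
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it
(a) If $T(n)$ does not tend to zero, the lattice is insulating for every choice of the on-site energies.

(b) If $\sum_n|T(n)|<\infty$, the lattice is metallic if and only if $V<\infty$.

(c) Suppose that $\epsilon_C(n)=\epsilon$ and $|\epsilon_B(n)+T(n)-\epsilon|\le|T(n)|$ for some $\epsilon$ and all $n$. Then the lattice is metallic if and only if $\sum_n|T(n)|<\infty$.}
\medskip

Part (c) covers both the correlation (\ref{corr}) and uniform on-site energies. Parts (a) and (b) give the whole phase diagram for $T(n)=R^n$:
\begin{equation}
|\Sigma|>0\quad\Longleftrightarrow\quad|R|<1\ \text{ and }\ V<\infty .
\label{phase}
\end{equation}
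For $T(n)=0$ the lattice is a chain with a potential $v(m)$ on the sites $2^m(2l+1)$. By (b), it has absolutely continuous spectrum exactly when $\sum_m|v(m+1)-v(m)|<\infty$. This includes the potential $v(m)\propto(1-R^m)/(1-R)$ of Ref.~\cite{kls} for all $0<R<1$ and all strengths. A similar summability condition is known to govern the equilibrium measure of certain Cantor sets~\cite{alpan}.

The proof occupies the next three subsections.

\subsection{The bands of the periodic approximants}

The transfer matrix of $K_n$ has trace $2\alpha/\beta$. The bands of the periodic repetition of $K_n$ therefore form the set
\begin{equation}
\sigma_n=\{E:p_nq_n<0\}.
\end{equation}
Finite sets of energies are ignored in what follows.

We first compare the bands with $\Sigma$, using the phase of the admittance as in Ref.~\cite{xi}. By Eq.~(\ref{weyl}), $\xi_n=\pi^{-1}\arg y_n$ converges weakly to $\xi=\pi^{-1}\arg y$. Outside $\Sigma$ the value of $\xi$ is $0$ or $1$, so there $|\xi_n-\xi|=(1-2\xi)(\xi_n-\xi)$, whose integral tends to zero. Since $\xi_n=1/2$ on $\sigma_n$,
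\begin{equation}
\omega_z(\sigma_n\setminus\Sigma)\to0\qquad\text{for every }z .
\label{inside}
\end{equation}

Next we find how the bands change in one step. Call the parameters {\it regular} if $T(n)\to0$ and $\epsilon_B(n)$, $\epsilon_C(n)$ have a common limit $e$. In that case choose
\begin{equation}
e_n=\sum_{k>n}4^{n-k}\bigl[2\epsilon_B(k)+2T(k)+\epsilon_C(k)\bigr].
\label{mean}
\end{equation}
Then $e_n\to e$ and $2b+c_1+c_2=0$. We may thus write $c_1=c-b$ and $c_2=-c-b$, with $4c=e_{n+1}-\epsilon_C(n+1)$. Put
\begin{equation}
\delta_n=\max(|b|,|c|,|T|),\qquad g_n=\max(|2b+T|,|2c-T|).
\end{equation}
If $\delta_n$ is summable, so are $b$, $c_1$, $c_2$ and $T$, and hence $V<\infty$. Conversely, Eq.~(\ref{mean}) is an average with geometric weights, so $\delta_n$ is at most a constant times $\sum_{k>n}4^{n-k}(V_k+|T(k)|)$, where $V_k$ is the $k$-th term of $V$. Therefore
\begin{equation}
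\sum_n\delta_n<\infty\quad\Longleftrightarrow\quad V+\sum_n|T(n)|<\infty .
\label{equiv}
\end{equation}

With this choice, Eq.~(\ref{rg}) factorizes as $p_{n+1}=2F_0/F_1$ and $q_{n+1}=F_2/[2(\alpha+b+T)]$, where
\begin{align}
F_0&=(\alpha-b)(pq-b^2)-(\alpha+b)c^2,\nonumber\\
F_1&=2(\alpha+b)(\alpha-b+c)-\beta^2=2\alpha(\tilde\alpha+c)+2b(c-b),\label{F}\\
F_2&=2(\alpha+b+T)(\alpha-b-c)-\beta^2=2\alpha(\tilde\alpha+T-c)-2(b+T)(b+c).\nonumber
\end{align}
Consequently
\begin{equation}
\frac{p_{n+1}q_{n+1}}{p_nq_n}=\frac{F_0/pq}{\alpha+b+T}\cdot\frac{F_2}{F_1}.
\label{ratio}
\end{equation}
If $\delta_n=0$ the bands do not change. Otherwise we have the following description.

\medskip\noindent{\bf Lemma 1.} {\it Let $M\ge10$, $\lambda=M\delta_n$ and $X_n=\{E:|p_nq_n|\le\lambda^2\}$. Let $E\notin X_n$.

(i) If $|\alpha|>\lambda$ and $|\tilde\alpha|>\lambda$, then $E$ belongs to both or to neither of $\sigma_n$ and $\sigma_{n+1}$. These two inequalities hold whenever $E\notin\sigma_n$.

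(ii) Suppose that $\alpha$ lies between $b$ and $-b-T$, or that $\tilde\alpha$ lies between $-c$ and $c-T$, at a distance greater than $5\delta_n/M$ from both ends of the interval. Then $E\in\sigma_n\setminus\sigma_{n+1}$.}
\medskip

{\it Proof.} Write $\delta=\delta_n$. Outside $X_n$, Eq.~(\ref{F}) gives
\[
\Bigl|\frac{F_0}{pq}-(\alpha-b)\Bigr|\le\frac{2(|\alpha|+\delta)}{M^2},\qquad
\Bigl|\frac{F_1}{2\alpha}-(\tilde\alpha+c)\Bigr|\le\frac{2\delta^2}{|\alpha|},\qquad
\Bigl|\frac{F_2}{2\alpha}-(\tilde\alpha+T-c)\Bigr|\le\frac{4\delta^2}{|\alpha|}.
\]
When $|\alpha|\ge(M-2)\delta$, the first factor in Eq.~(\ref{ratio}) is positive, and the last two errors are at most $5\delta/M$. If also $|\tilde\alpha|>\lambda$, then $F_2/F_1>0$. For $pq>0$, the identity $\alpha^2=pq+\beta^2$ and Eq.~(\ref{tilde}) show that $|\alpha|,|\tilde\alpha|\ge\sqrt{pq}>\lambda$. This proves (i).

In both cases of (ii), one of $|\alpha|$ and $|\tilde\alpha|$ is at most $2\delta$, so $pq<-\lambda^2$ by (i). In the first case $\beta^2>100\,\delta^2$, while $F_1+\beta^2$ and $F_2+\beta^2$ are at most $32\,\delta^2$. Hence $F_2/F_1>0$. The first factor in Eq.~(\ref{ratio}) is negative, because the error in $F_0/pq$ is at most $6\delta/M^2$. In the second case, $\alpha^2+pq=2\alpha\tilde\alpha$ gives $(|\alpha|+2\delta)^2>\lambda^2$, that is, $|\alpha|>(M-2)\delta$. The first factor is then positive and $F_2/F_1<0$. $\square$

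\medskip
Under the correlation (\ref{corr}) the bands obey an exact sum rule. For any $T(n)$ we can take $e_n=\epsilon_A-1$, so that $b=c=0$ and the ratio (\ref{ratio}) is $\alpha(\tilde\alpha+T)/[(\alpha+T)\tilde\alpha]$. Let $A$ and $\tilde A$ be the sets on which $\alpha$ and $\tilde\alpha$, respectively, lie between $0$ and $-T$. The symmetric differences $\sigma_n\triangle\sigma_{n+1}$ and $A\triangle\tilde A$ coincide, and Boole's identity gives $|A|=|\tilde A|=2|T|$. In a gap, $0<\tilde\alpha/\alpha\le1$, so $A\setminus\tilde A\subset\sigma_n$. Since $|A\setminus\tilde A|=|\tilde A\setminus A|$, we get
\begin{equation}
|\sigma_n|-|\sigma_{n+1}|=2\,|\sigma_n\cap(\tilde A\setminus A)| .
\end{equation}
The total bandwidth thus never increases with the generation. Moreover $|\sigma_0|=4$ and $|\sigma_n\triangle\sigma_{n+1}|\le4|T(n+1)|$. By Eq.~(\ref{inside}), almost every energy common to all the $\sigma_n$ lies in $\Sigma$, so
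\begin{equation}
|\Sigma|\ge4-4\sum_n|T(n)| .
\label{width}
\end{equation}
For $T(n)=R^n$ this already gives a metal when $|R|<1/2$. Reaching $|R|<1$ requires a local argument.

\subsection{The continuum of extended eigenstates}

Assume that $V+\sum_n|T(n)|<\infty$. The parameters are then regular, and $\delta_n$ is summable. We show that a continuum forms around a standing wave which does not feel the higher levels of the hierarchy.

The equation
\begin{equation}
[E-\epsilon_B(1)-T(1)]\,[E-\epsilon_C(1)]=2
\end{equation}
has two distinct real roots. Let $E_*$ be a root different from $\epsilon_B(1)-T(1)$, and put $\chi=E_*-\epsilon_B(1)-T(1)$. Then
\begin{equation}
(w_{4l},w_{4l+1},w_{4l+2},w_{4l+3})=(-1)^l\,(0,1,\chi,1)
\end{equation}
solves the Schr\"odinger equation at $E_*$ for all values of the parameters with $n\ge2$, since these act only on its nodes. Let $W=2+\chi^2$.

{\it The energy $E_*$ touches a band in every generation.} By its definition, $p_1$ has a pole there and $q_1$ is finite. Suppose that exactly one of $p_n$ and $q_n$ has a pole at $E_*$. Then $\alpha$ has a pole and $pq=O(\alpha)$. By Eq.~(\ref{F}), $F_1\sim F_2\sim\alpha^2$ and $F_0=O(\alpha^2)$, so $q_{n+1}$ has a pole and $p_{n+1}$ is finite. The property therefore holds for all $n\geq1$.

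A real rational Herglotz function changes from positive to negative at a pole, and from negative to positive at a zero. Hence $p_nq_n<0$ on at least one side of $E_*$, and
\begin{equation}
\liminf_{\eta\to0}\omega_{E_*+i\eta}(\sigma_n)\ge\tfrac12\qquad(n\ge1).
\label{half}
\end{equation}

{\it The admittances stay away from the real axis above $E_*$.} Let $z=E_*+i\eta$, let $Y$ be any of $\alpha_n$, $\tilde\alpha_n$, $y_n$ with $n\ge1$, and let $\psi$ be the corresponding solution in Eq.~(\ref{norm}). For a site $4l$ of the network, multiply the equation for $\psi$ by $w_j$ and sum over $0<j<4l$. Only the boundary terms and the term in $\eta$ survive:
\[
1-(-1)^l\psi_{4l}=i\eta\sum_{0<j<4l}w_j\psi_j .
\]
The Schwarz inequality and Eq.~(\ref{norm}) give $|1-(-1)^l\psi_{4l}|^2\le lW\eta\im Y$. Thus $|\psi_{4l}|\ge1/2$ for $0\le l\le L$, where $L=1/(4W\eta\im Y)$. In particular, a far end with $\psi=0$ must lie beyond $4L$. It follows that $\im Y=\eta\|\psi\|^2\ge\eta L/4$, which means
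\begin{equation}
\im Y(E_*+i\eta)\ge\gamma_0\equiv\frac1{4\sqrt W},
\label{lower}
\end{equation}
uniformly in $n$ and $\eta$.

Now use Lemma 1 with $M=10$. By Eqs.~(\ref{boole}) and (\ref{lower}), each of the sets $\{|\alpha|\le\lambda\}$ and $\{|\tilde\alpha|\le\lambda\}$ has weight at most $2\lambda/\pi\gamma_0$. On $X_n$, the value $y_n(E)$ is real or purely imaginary and has modulus at most $\lambda$, so
\begin{equation}
\omega_{y_n(E)}([-\lambda,\lambda])\ge\tfrac12\qquad(E\in X_n).
\label{onX}
\end{equation}
Equation~(\ref{boole}) for $F=y_n$ then gives $\omega_z(X_n)\le4\lambda/\pi\gamma_0$. Altogether $\omega_z(\sigma_n\triangle\sigma_{n+1})\le80\,\delta_n/\pi\gamma_0$. Summing, and using Eq.~(\ref{inside}), we find for every $m\ge1$ that
\[
\omega_z(\Sigma)\ge\omega_z(\sigma_m)-\frac{80}{\pi\gamma_0}\sum_{n\ge m}\delta_n .
\]
Let $\eta\to0$ and then $m\to\infty$. By Eq.~(\ref{half}),
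\begin{equation}
\liminf_{\eta\to0}\omega_{E_*+i\eta}(\Sigma)\ge\tfrac12 .
\end{equation}
Hence $\Sigma$ has positive measure in every neighborhood of $E_*$. This proves the sufficiency in part (b) of Theorem 1. It also proves the sufficiency in part (c), where $V\le4\sum_n|T(n)|$.

\subsection{The disappearance of the continuum}

We now assume only that $|\Sigma|>0$, and deduce the conditions on the parameters. Take $E_0\in\Sigma$ and put
\[
z=E_0+i\eta,\qquad\zeta=y(z),\qquad\phi(u)=\frac{u-\zeta}{u-\bar\zeta}.
\]
Averages refer to $\omega=\omega_z$, with $\zeta$ held fixed. The symbol $o(1)$ denotes a quantity whose modulus has an upper limit, as $n\to\infty$, that tends to zero as $\eta\to0$.

For almost every $E_0\in\Sigma$ we have $\zeta\to y(E_0)$ and $\langle|\phi(y)|^2\rangle\to0$ as $\eta\to0$. Indeed, Fatou's theorem applied to $(y-i)/(y+i)$ and to its squared modulus shows that the variance of this function tends to zero. We fix such an $E_0$.

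The next lemma says that a long block is almost transparent between suitably matched leads. It adapts ideas of Breimesser and Pearson~\cite{bp}, Khrushchev~\cite{khr} and Remling~\cite{remling} to the present lattice.

\medskip\noindent{\bf Lemma 2.} {\it We have $\langle|\phi(p_n)+\phi(q_n)|^2\rangle=o(1)$. Furthermore, $T(n)\to0$ and $\epsilon_B(n)\to e+2\re y(E_0)$.}
\medskip

{\it Proof.} Replacing $e_n$ by $e$ changes $\phi(p_n)$ and $\phi(q_n)$ by amounts that tend to zero uniformly, so we may take $e_n=e$. The site $4^n$ separates the first block $K_n$ from the rest of the lattice. Let $y^{(n)}$ be the admittance of the rest, and set
\[
r=\frac{\phi(p_n)+\phi(q_n)}2,\qquad s=\frac{\phi(p_n)-\phi(q_n)}2,\qquad h=\frac{y^{(n)}+\bar\zeta}{y^{(n)}+\zeta}.
\]
These are analytic functions bounded by one. The scattering matrix $(\mathsf Y_n-\zeta)(\mathsf Y_n-\bar\zeta)^{-1}$ has diagonal entries $r$ and off-diagonal entries $s$, and is unitary at real energies. The relation $y=\alpha-\beta^2/(\alpha+y^{(n)})$ becomes $\phi(y)=r+s^2h/(1-rh)$. Unitarity then gives, almost everywhere on the real axis,
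\[
1-|\phi(y)|^2=PU,\qquad P=\frac{(1-|r|^2)(1-|h|^2)}{1-|rh|^2},\qquad U=\re\frac{1+rh}{1-rh}.
\]
The function $U$ is positive and harmonic, and $r(z)\to0$ by Eq.~(\ref{weyl}). Hence $\langle U\rangle\le U(z)\to1$. By the Schwarz inequality,
\[
\langle P\rangle\langle U\rangle\ge\bigl\langle\sqrt{1-|\phi(y)|^2}\bigr\rangle^2\ge\bigl(1-\langle|\phi(y)|^2\rangle\bigr)^2=1-o(1).
\]
Since $P\le1-\max(|r|^2,|h|^2)$, both $\langle|r|^2\rangle$ and $\langle|h|^2\rangle$ are $o(1)$. The first fact is the first assertion. The second gives $h(z)=\langle h\rangle=o(1)$, and therefore $y^{(n)}(z)+\bar\zeta=o(1)$.

We can also compute $y^{(n)}(z)$ directly. The rest of the lattice begins with three copies of $K_n$, and the first two are bridged by $T=T(n+1)$. At fixed $z$ we have $\alpha_n\to\zeta$ and $\beta_n\to0$. Decimating everything except the two ends of the bridge therefore gives
\[
y^{(n)}(z)=\Delta-\zeta+\varepsilon_1-\frac{(T+\varepsilon_2)^2}{\Delta+\varepsilon_3},\qquad\Delta=2\zeta+e-\epsilon_B(n+1),
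\]
where the $\varepsilon_j$ tend to zero as $n\to\infty$. Put $\kappa=T^2/|\Delta|^2$. Since $|\Delta|\ge2\im\zeta$, the two evaluations combine to give
\[
\re\Delta-\kappa\bar\Delta=(1+\kappa)\,o(1).
\]
The imaginary part shows that $\kappa=o(1)$. The real part then shows that $\re\Delta=o(1)$, and so $T^2=\kappa|\Delta|^2=o(1)$. The parameters do not depend on $\eta$, and the remaining assertions follow. $\square$

\medskip
Part (a) of Theorem 1 is now proved. From here on we choose $e=\lim\epsilon_B(n)$, so that $y(E_0)=i\gamma$ with $\gamma>0$. We have
\[
\phi(p)+\phi(q)=2\,\frac{pq+|\zeta|^2-(p+q)\re\zeta}{(p-\bar\zeta)(q-\bar\zeta)}.
\]
By Eqs.~(\ref{weyl}) and (\ref{boole}), the set on which $|p_n|$ or $|q_n|$ exceeds a large number $Q$ has weight $O(1/Q)+o(1)$. Lemma 2 therefore implies
\begin{equation}
\omega\bigl(|p_nq_n+\gamma^2|>\theta\bigr)=o(1)\qquad\text{for every }\theta>0 .
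\label{conc}
\end{equation}

{\it The parameters are regular.} Take $e_n=e$ for the moment, so that $c_2=0$ and $b,T\to0$ in Eq.~(\ref{rg}). By Eq.~(\ref{boole}), the set on which $\gamma/4<\alpha_n<\gamma/2$ has a weight bounded away from zero. By Eq.~(\ref{conc}), we can pick one energy in this set for each large $n$, such that $p_nq_n$ and $p_{n+1}q_{n+1}$ both tend to $-\gamma^2$ along these energies. Up to terms that tend to zero, we then have
\[
\beta^2=\alpha^2+\gamma^2,\qquad q_{n+1}=\frac{\alpha^2-\gamma^2}{2\alpha},\qquad\alpha-p_{n+1}=-\frac{\alpha\beta^2}{\gamma^2-\alpha^2}.
\]
Solving the first relation in Eq.~(\ref{rg}) for $c_1$ gives
\[
c_1=\frac{\beta^2}{2(\alpha+b)-\beta^2/(\alpha-p_{n+1})}-\alpha\ \longrightarrow\ 0 .
\]
Thus $\epsilon_C(n)\to e$. We may now return to the choice (\ref{mean}), for which Eq.~(\ref{conc}) still holds and $\delta_n\to0$.

{\it Each step removes a definite weight from the bands.} Use Lemma 1 with $M=55$, and let $J=[-\lambda,\lambda]$. At any point $u=i\gamma+o(1)$, the density of $\omega_u$ on $J$ is $(1+o(1))/\pi\gamma$. The right side of the identity $\langle\omega_{y_n}(J)\rangle=\omega_{y_n(z)}(J)$ is therefore $(2\lambda/\pi\gamma)(1+o(1))$.

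By Eq.~(\ref{conc}), the energies at which $y_n(E)$ is close to $i\gamma$ already contribute $(2\lambda/\pi\gamma)(1-o(1))$ to the left side. These energies lie outside $X_n$, and by Eq.~(\ref{onX}) the set $X_n$ contributes at least $\omega(X_n)/2$. Hence
\begin{equation}
\omega(X_n)=\delta_n\,o(1).
\label{small}
\end{equation}

By Lemma 1(i), new bands can appear only inside $X_n$. In Lemma 1(ii), the longer of the two allowed intervals has length at least $g_n-10\delta_n/M$, and it lies in $J$. Apply Eq.~(\ref{boole}) to $\alpha_n$ or to $\tilde\alpha_n$ on this interval. For small $\eta$ and all large $n$, we obtain
\[
\omega(\sigma_n)-\omega(\sigma_{n+1})\ge\frac{g_n-10\delta_n/M}{2\pi\gamma}-2\omega(X_n)\ge\frac{g_n-\delta_n/5}{2\pi\gamma},
\]
where the last step uses Eq.~(\ref{small}). Fix such an $\eta$ and sum over $n$. The weights lie between $0$ and $1$, so
\begin{equation}
\sup_N\sum_{n\le N}\Bigl(g_n-\frac{\delta_n}5\Bigr)<\infty .
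\label{budget}
\end{equation}

The definitions give $\delta_n\le g_n+|T(n+1)|$. If $T(n)$ is summable, Eq.~(\ref{budget}) thus makes $\delta_n$ summable, and $V<\infty$ by Eq.~(\ref{equiv}). This completes part (b).

For part (c), let $s_n=\sum_{k>n}4^{n-k}|T(k)|$. The hypothesis gives $|e_n-\epsilon|\le2s_n$, and hence
\[
g_n\ge|T(n+1)|-s_{n+1},\qquad\delta_n\le|T(n+1)|+s_n+s_{n+1}.
\]
Since $T(n)$ is bounded, $\sum_{n\le N}s_n\le\frac13\sum_{n\le N}|T(n)|+O(1)$. The sum in Eq.~(\ref{budget}) is then at least $\frac13\sum_{n\le N}|T(n)|-O(1)$. So $T(n)$ is summable, and Theorem 1 is proved.

\subsection{The transmission coefficient}

Place $K_N$ between two periodic leads with dispersion $E=\epsilon_0+2t_0\cos k$, each attached by a bond $t_0$. A lead adds to an end site a self-energy $\Lambda$, with $|\Lambda|=|t_0|$ and $\im\Lambda=-\Gamma=-|t_0\sin k|$. Take $e_n=e$ and put $\ell=(E+e)/2-\epsilon_A-\Lambda$. The usual Green function formula~\cite{fisher} gives
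\begin{equation}
\tau_N=\Gamma^2\Bigl|\frac1{p_N+\ell}-\frac1{q_N+\ell}\Bigr|^2=\tfrac14\bigl|\Phi(p_N)-\Phi(q_N)\bigr|^2,\qquad\Phi(u)=\frac{u+\bar\ell}{u+\ell}.
\label{tau}
\end{equation}
The probability of entering the semi-infinite lattice from a single lead is
\begin{equation}
\Theta(E)=1-|\Phi(y)|^2=\frac{4\Gamma\im y}{|y+\ell|^2}.
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it For arbitrary parameters and any interval $I$ in the band of the leads,}
\begin{equation}
\lim_{N\to\infty}\int_I\tau_N(E)\,dE=\int_I\frac{\Theta(E)}{2-\Theta(E)}\,dE .
\label{current}
\end{equation}
{\it In particular, the limit is positive if and only if $|I\cap\Sigma|>0$.}
\medskip

For nearest neighbor chains, the link between a nonvanishing current and absolutely continuous spectrum is due to Bruneau, Jak\v si\'c, Last and Pillet~\cite{bjlp}, who also derived a limit formula of this type for periodic samples~\cite{bjlp2}.

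{\it Proof.} By Eq.~(\ref{weyl}), the unimodular functions $(p_N-i)/(p_N+i)$ converge weakly to $(y-i)/(y+i)$. Outside $\Sigma$ the limit is unimodular too, so the convergence there holds in mean square. The same is true for $q_N$. Thus $\tau_N\to0$ in measure outside $\Sigma$, where $\Theta=0$.

Now let $E_0\in\Sigma$ be an interior point of the lead band, chosen as in Section III\,C, and set $\tau_N=0$ outside that band. By Eqs.~(\ref{weyl}) and (\ref{boole}), the distribution of $\phi(p_N)$ under $\omega_z$ tends to the uniform one on the unit circle. By Lemma 2, $\phi(q_N)$ equals $-\phi(p_N)$ up to an error that is $o(1)$ in mean square.

As $\eta\to0$, the weight concentrates at $E_0$. There $\Phi\circ\phi^{-1}$ tends, up to rotations, to the map $u\mapsto(u+a)/(1+au)$ with $a^2=1-\Theta(E_0)$. Equation~(\ref{tau}) therefore gives
\[
\langle\tau_N\rangle_z=\int_0^{2\pi}\frac{(1-a^2)^2}{|1-a^2e^{2i\varphi}|^2}\,\frac{d\varphi}{2\pi}+o(1)=\frac{1-a^2}{1+a^2}+o(1).
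\]
By Fatou's theorem, every weak limit point of the bounded sequence $\tau_N$ equals $\Theta/(2-\Theta)$ almost everywhere on $\Sigma$. This proves Eq.~(\ref{current}). $\square$

\medskip
Finally we return to the equal amplitude state of Ref.~\cite{chak}. Assume the correlation (\ref{corr}) with $T(n)=R^n$, and let $E=\epsilon_A+1$ lie inside the lead band. With $e=\epsilon_A-1$ we have $p_n=0$ and $\ell=-\Lambda$. Writing $q_n=2/\rho_n$, Eqs.~(\ref{rg}) and (\ref{tau}) become
\begin{equation}
\rho_{n+1}=4\rho_n\,\frac{1+R^{n+1}\rho_n}{1+2R^{n+1}\rho_n},\qquad\rho_0=1,\qquad\tau_N=\frac{4\sin^2k}{|2-\Lambda\rho_N|^2}.
\end{equation}
The transmission stays bounded away from zero exactly when $\rho_n$ stays bounded.

For $R\ge0$ this never happens, since $\rho_n\ge2^n$. For $-1<R<0$, a bounded sequence with no zero term would have $\rho_{n+1}/\rho_n\to4$, which is impossible. So some $\rho_N$ must vanish. Each $\rho_N$ is a rational function of $R$ that equals $4^N$ at $R=0$, and this leaves only countably many values of $R$.

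For $R<-1$ the situation is different. The variable $u_n=1+2R^{n+1}\rho_n$ obeys
\begin{equation}
u_{n+1}=1+2R\,(u_n-1/u_n),\qquad u_0=1+2R .
\end{equation}
For $-3/2\le R\le-1$, this map sends the two ends of $[1/3,3]$ to opposite sides of $[-3,3]$, and does the same for $[-3,-1/3]$. Suppose that, on some interval of such $R$, $u_n$ runs continuously through $[-3,3]$ from one end to the other. Then $u_{n+1}$ does so on each of two disjoint subintervals.

Such an interval exists for $n=3$. Indeed, $u_1$ goes from $1$ to $11/2$ as $R$ goes from $-1$ to $-3/2$. Hence $u_2$ goes from $1$ to below $-3$ and crosses $[-3,-1/3]$. The nested intervals now yield uncountably many $R<-1$ for which $|u_n|\le3$ for all $n\geq3$. For these values $\rho_N\to0$ and $\tau_N\to\sin^2k$.

The equal amplitude state is thus no guide to the phase of the lattice. It conducts for uncountably many $R$ in the insulating phase, and for at most countably many in the metallic phase.

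\section{Conclusion}

We have proved that the Koch fractal with hierarchical hopping has a metallic phase, with absolutely continuous spectrum and a nonzero limiting current, and have found its boundary. Under the correlation of Ref.~\cite{chak}, or with uniform on-site energies, the lattice is metallic exactly when the long range bonds are summable. For $T(n)=R^nt$ and arbitrary on-site energies, the phase diagram is given by Eq.~(\ref{phase}).

Two questions remain. We have not excluded singular spectrum coexisting with the continuum in the metallic phase. Also, when $T(n)$ tends to zero without being summable and the on-site energies are unrestricted, we obtain only the necessary conditions of Section III\,C. These do not decide every case, because $g_n$ can be much smaller than $\delta_n$.

\end{document}
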